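\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Gv}{\Gamma^{2,18}}
\newcommand{\Gh}{\Gamma^{3,19}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Orientifolds, Quantized Fluxes and\\[4pt] Moduli Fixing within the Tadpole Bound}

\vspace{25pt}
ABSTRACT
\end{center}

\noindent
We study Type IIB vacua on $K3\times T^2/\Z_2$ with D3 and D7--branes and arbitrary bulk and D7 fluxes. The gauged supergravity potential, including its dependence on the D3 coordinates, is written as a sum of squares. We construct an $\cN=1$ vacuum with quantized flux of D3 charge $12$, in which the axion--dilaton, the complex structures and all seven--brane positions are fixed and the gauge group is abelian. The smallest charge previously found for such a vacuum was $30$, above the tadpole bound $24$. We prove that a charge of at least $10$ is necessary. For M--theory on $K3\times K3$, numerical searches had indicated that fixing all $114$ shape moduli at a smooth point requires charge $25$. We disprove this with explicit fluxes of charge $21$ (supersymmetric), $23$ (on $K3$ surfaces without isometries) and $24$ (without M2--branes).

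\section{Introduction}

We consider Minkowski vacua of the $K3\times T^2/\Z_2$ orientifold with fluxes and space--filling branes \cite{DRS,TT}, and ask how much flux is needed to fix the seven--branes away from the loci of non--abelian gauge symmetry.

The low--energy theory is a gauged $\cN=2$ supergravity \cite{ADFL,ADFT}, with special geometry defined by
\begin{equation}\label{prepot}
\mathcal F=stu-\tfrac12\,s\,x^kx^k-\tfrac12\,u\,y^ry^r .
\end{equation}
Here $s$ contains the $K3$ volume, $t$ is the complex structure of $T^2$ and $u$ is the axion--dilaton. The $x^k$, $k=1,\dots,16$, and $y^r$, $r=1,\dots,n_3$, are the D7 and D3 coordinates. D'Auria, Ferrara and Trigiante \cite{DFT} determined the potential and the $\cN=2,1,0$ vacua for particular, mostly diagonal, fluxes. In their $\cN=2$ vacua the D7--branes remain free. In their $\cN=1,0$ vacua the branes are fixed at $x^k=0$, on the orientifold planes.

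General fluxes were studied in the dual F--theory on $K3\times K3$ in \cite{BHLV,Val}, without D3 moduli. The fluxes are quantized, and their D3 charge $Q$ obeys
\begin{equation}\label{tadpole}
Q+n_3=24 .
\end{equation}
Two later results suggested that, with so little charge available, moduli fixing forces a non--abelian gauge group.

The first concerns the supersymmetric fluxes on attractive $K3$ surfaces \cite{AK,BKW}. An exhaustive analysis \cite{BFGLP} showed that in this class an abelian gauge group first appears at $Q=30$.

The second concerns M--theory on $K3\times K3$. Bena, Bl{\aa}b\"ack, Gra\~na and L\"ust \cite{BBGL1,BBGL2} searched numerically for fluxes which fix all shape moduli at a smooth point, with no condition on supersymmetry. They found many with $Q=25$ and none with $Q\le24$. This is one of the main pieces of evidence for their tadpole conjecture. On the rank $20$ lattice relevant to four dimensions the same search reached $Q=21$.

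Let us call a four--dimensional vacuum {\it rigid} if all of $t,u,x^k$ are massive, and {\it regular} if $K3$ is smooth and the seven--branes carry no non--abelian gauge group. Our results are the following.
\begin{enumerate}
\item[(i)] There is a rigid, regular $\cN=1$ vacuum with $Q=12$, in which the complex structure of $K3$ is fixed as well. Another, with $Q=19$, fixes $56$ of the $57$ shape moduli of $K3$, which is the maximum possible.
\item[(ii)] Every rigid, regular vacuum, supersymmetric or not, has $Q\ge10$.
\item[(iii)] In M--theory all $114$ shape moduli can be fixed at a smooth point within the tadpole bound. This can be done supersymmetrically with $Q=21$, on $K3$ surfaces without isometries with $Q=23$, and without M2--branes with $Q=24$.
\end{enumerate}
There is no conflict with the classification in \cite{BFGLP}, because the fluxes in (i) lie outside the class treated there. They select surfaces with complex multiplication by fields of degree larger than two. The relevance of such surfaces to flux vacua was emphasized by Kanno and Watari \cite{KW}. As in the works quoted above, we use two--derivative supergravity and neglect warping.

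The plan is as follows. In section 2 we compute the potential for general fluxes and describe its critical points. Sections 3, 4 and 5 establish (i), (ii) and (iii) respectively, and section 6 contains our conclusions. Appendix A constructs a lattice embedding and Appendix B proves the irreducibility of a polynomial.

\section{The potential and its critical points}

\subsection{$\cN=2$ gauged supergravity}

We use the conventions of \cite{DFT} and denote real and imaginary parts by the subscripts $1$ and $2$. The K\"ahler potential of (\ref{prepot}) factorizes:
\begin{equation}\label{kahler}
e^{-\cK}=8\,|u_2|\,\tau\rho\,,\qquad
\tau=-t_2+\frac{x_2^kx_2^k}{2u_2}\,,\qquad
\rho=-s_2-\frac{y_2^ry_2^r}{2\tau}\,,
\end{equation}
on the domain $u_2<0$, $\tau>0$, $\rho>0$. In the symplectic frame appropriate to the fluxes, the sections associated with the $20$ bulk and D7 vectors are
\begin{equation}
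X=\frac1{\sqrt2}\Big(1-tu+\tfrac12x^kx^k,\ -t-u,\ -1-tu+\tfrac12x^kx^k,\ t-u,\ \sqrt2\,x^k\Big).
\end{equation}
In the metric $(+,+,-,\dots,-)$ they satisfy $X\cdot X=0$ and $X\cdot\bar X=4\tau|u_2|$. The real and imaginary parts of $X$ therefore span a positive two--plane $P\subset\R^{2,18}$, which encodes $t,u,x^k$.

The shape of $K3$ is a positive three--plane $\Sigma\subset H^2(K3,\R)=\R^{3,19}$. Let $\omega^m$ ($m=1,2,3$) and $\omega^a$ ($a=1,\dots,19$) be orthonormal bases of $\Sigma$ and $\Sigma^\perp$.

Three--form and D7 world--volume fluxes gauge the shifts of the $22$ Peccei--Quinn scalars, $\nabla C=dC+f(A)$. The charges form a linear map
\begin{equation}
f:\ \R^{2,18}\to\R^{3,19}\,,\qquad N=f^\dagger f\,,
\end{equation}
where the adjoint is taken in the indefinite metrics. The D3 vectors do not take part in the gauging.

The metric along the Peccei--Quinn directions is $e^{2\phi}$ times the Hodge norm, with $e^{-2\phi}$ the volume of $T^2$, and the moment maps are $\sqrt2\,e^\phi\,\omega^m\cdot f$. With $W^m=\omega^m\cdot fX$ and $W^a=\omega^a\cdot fX$, the general $\cN=2$ potential \cite{DFT} becomes
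\begin{equation}\label{V0}
V=2e^{2\phi+\cK}\Big[\sum_m\big(|DW^m|^2-|W^m|^2\big)+2\sum_a|W^a|^2\Big].
\end{equation}

\subsection{The potential as a sum of squares}

For a function $F$ of the imaginary parts of the coordinates $z^I$, write $\delta F=(\partial F/\partial z_2^I)\,dz^I$. Differentiating (\ref{kahler}) twice gives
\begin{equation}\label{metric}
4\,ds^2=\frac{|\delta\rho|^2}{\rho^2}+\frac{|dy-y_2\,\delta\tau/\tau|^2}{\rho\,\tau}
+\frac{|\delta\tau|^2}{\tau^2}+\frac{|du|^2}{u_2^2}+\frac{|dx-x_2\,du/u_2|^2}{\kappa\,\tau|u_2|}\,,
\qquad \kappa=\frac{\rho}{|s_2|}\in(0,1].
\end{equation}
For $\kappa=1$ the last three terms give the metric of $\hat\cK=-\log X\cdot\bar X$. We denote the corresponding covariant derivative by $\hat D$.

Let $W=p\cdot X$ with $p$ real, and expand $DW$ in the one--forms appearing in (\ref{metric}). Since $W$ is independent of $s$ and $y$, the component along $\delta\rho$ contributes $|W|^2$ to $|DW|^2$, and the components along $dy-y_2\,\delta\tau/\tau$ vanish. The other components are those of $\hat DW$. In particular, the component along $dx^k-x_2^k\,du/u_2$ is $p\cdot n_k$, where
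\begin{equation}
n_k=\Big(\partial_{x^k}+\frac{x_2^k}{u_2}\,\partial_t\Big)X .
\end{equation}
The $n_k$ are real, orthogonal to $P$, and satisfy $n_k\cdot n_l=-\delta_{kl}$.

The vectors $\hat D_iX$ span $P^\perp\otimes\mathbb C$, and $\hat g_{i\bar\jmath}=-\hat D_iX\cdot\overline{\hat D_jX}/(X\cdot\bar X)$. Hence $|\hat DW|^2$ is $X\cdot\bar X$ times the sum of the squared components of $p$ along $P^\perp$. Completing the $n_k$ to an orthonormal basis of $P^\perp$ by $\hat e_1,\hat e_2$, we obtain
\begin{equation}
|DW|^2-|W|^2=X\cdot\bar X\,\Big[\sum_j(p\cdot\hat e_j)^2+\kappa\sum_k(p\cdot n_k)^2\Big].
\end{equation}
Let $e_1,e_2$ be an orthonormal basis of $P$. Using $2e^{\cK}X\cdot\bar X=1/\rho$, eq.~(\ref{V0}) becomes
\begin{equation}\label{V}
V=\frac{e^{2\phi}}{\rho}\Big[\sum_{a,i}(\omega^a\cdot fe_i)^2+\sum_{m,j}(\omega^m\cdot f\hat e_j)^2
+\kappa\sum_{m,k}(\omega^m\cdot fn_k)^2\Big].
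\end{equation}
For $y=0$ this is the potential of \cite{BHLV,Val}. For diagonal fluxes, the part proportional to $\kappa-1$ reproduces the D3--D7 cross term of \cite{DFT}.

\subsection{Critical points}

Since $\partial_\phi V=2V$, every critical point has $V=0$. By (\ref{V}), the vacua are exactly the solutions of
\begin{equation}\label{vac}
f(P)\subset\Sigma\,,\qquad f^\dagger(\Sigma)\subset P\,,
\end{equation}
with $s$, $y^r$ and $\phi$ arbitrary. The conditions found in \cite{BHLV} thus hold for all D3 positions. At a vacuum $f$ also maps $P^\perp$ to $\Sigma^\perp$. Therefore $\ker N=\ker f$, and $N$ is diagonalizable, with non--negative eigenvalues $a_1,a_2$ on $P$ and $b_1,\dots,b_{18}$ on $P^\perp$.

\paragraph{Supersymmetry.}
The gravitino mass matrix is proportional to $W^m\sigma^m$. Its determinant is proportional to $W^mW^m=X\cdot NX$, and hence to $a_1-a_2$. At $V=0$ the supersymmetry Ward identity makes each of its null vectors a Killing spinor. The vacuum therefore has $\cN=2$ if $a_1=a_2=0$, $\cN=1$ if $a_1=a_2>0$, and $\cN=0$ otherwise.

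\paragraph{Massless modes.}
Deform $P$ by $\beta:P\to P^\perp$ and $\Sigma$ by $\alpha:\Sigma\to\Sigma^\perp$. By (\ref{V}), a deformation is massless exactly when it solves the linearization of (\ref{vac}):
\begin{equation}\label{lin}
f\beta=\alpha f\ \ \mbox{on }P\,,\qquad f^\dagger\alpha=\beta f^\dagger\ \ \mbox{on }\Sigma\,.
\end{equation}
These equations imply $N\beta=\beta N$, so $\beta=0$ if no $a_i$ equals a $b_j$. Conversely, suppose $e\in P$ and $e'\in P^\perp$ have the same eigenvalue $a$. Then $\beta(v)=(e\cdot v)\,e'$ solves (\ref{lin}) together with $\alpha(v)=a^{-1}(fe\cdot v)\,fe'$, or with $\alpha=0$ if $a=0$. As in \cite{BHLV}, we conclude that
\begin{equation}\label{rigid}
\mbox{the vacuum is rigid}\quad\Longleftrightarrow\quad a_i\ne b_j\ \mbox{ for all }i,j\,.
\end{equation}
The solutions with $\beta=0$ are the maps from $\Sigma\cap\ker f^\dagger$ to $\Sigma^\perp\cap\ker f^\dagger$. Both spaces are non--zero for dimensional reasons, so at least one shape modulus of $K3$ is always massless. If $a_1,a_2>0$, the number of such moduli is $21-\mathrm{rank}\,f$.

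\subsection{Flux quantization}

We use the standard F--theory dictionary \cite{BHLV,Val,BFGLP}. Let $U$ be the hyperbolic plane. A quantized flux is a map of even unimodular lattices
\begin{equation}
f:\ \Gv=U^2\oplus E_8(-1)^2\ \longrightarrow\ \Gh=U^3\oplus E_8(-1)^2\,,
\end{equation}
and its charge is the integer $Q=\frac12\tr N$. The plane $P$ is the period plane of the elliptic $K3$ which describes the seven--branes. A root is a lattice vector of norm $-2$. A vacuum is regular exactly when neither $\Gv\cap P^\perp$ nor $\Gh\cap\Sigma^\perp$ contains a root.

\section{$\cN=1$ vacua with abelian gauge group}

\subsection{A vacuum with $Q=12$}

A hermitian matrix $H$ makes $\Z[i]^2$ into a lattice of rank four, with product $\mathrm{Re}(\bar v^{T}Hv')$ and determinant $(\det H)^2$. Consider
\begin{equation}\label{H}
H_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
H=\begin{pmatrix}2&6+i\\6-i&2\end{pmatrix}.
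\end{equation}
The first gives $U^2$. The second gives an even lattice $T$ of signature $(2,2)$ and determinant $33^2$. In Appendix A we show that {\it $T$ embeds in $\Gv$ with an orthogonal complement which contains no roots.}

Write $\Gh=U^2\oplus\Gamma^{1,17}$. Let $f^\dagger$ vanish on $\Gamma^{1,17}$ and map $U^2$ to $T\subset\Gv$ by the identity of $\Z[i]^2$. Its adjoint $f$ is integral, because $\Gv$ and $\Gh$ are unimodular. On $U^2$ we have
\begin{equation}
ff^\dagger=H_0^{-1}H=\begin{pmatrix}6-i&2\\2&6+i\end{pmatrix}.
\end{equation}
The eigenvalues are $6\pm\sqrt3$, with eigenvectors $(2,\,i\pm\sqrt3)$ of $H_0$--norm $\pm4\sqrt3$. The two complex eigenlines are thus a positive real two--plane $\ell_+$ and a negative one $\ell_-$. Set
\begin{equation}
P=f^\dagger(\ell_+)\,,\qquad \Sigma=\ell_+\oplus\R\,\omega\,,
\end{equation}
where $\omega\in\Gamma^{1,17}\otimes\R$ has positive norm. This solves (\ref{vac}), with
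\begin{equation}
a_1=a_2=6+\sqrt3\,,\qquad b_1=b_2=6-\sqrt3\,,\qquad b_3=\dots=b_{18}=0\,.
\end{equation}
The vacuum is therefore rigid, preserves $\cN=1$ supersymmetry, and has $Q=12$.

It remains to check regularity. For both forms in (\ref{H}) the orthogonal complement of $\ell_+$ is $\ell_-$. This plane contains no non--zero rational vector, since its eigenvalue is irrational. A vector of $\Gv\cap P^\perp$ thus has zero projection on $T\otimes\mathbb Q$, so it lies in the complement of $T$ and is not a root. In the same way $\Gh\cap\Sigma^\perp=\Gamma^{1,17}\cap\omega^\perp$, which is zero for generic $\omega$.

The flux fixes the $18$ complex fields $t,u,x^k$ and the $20$ complex structure moduli of $K3$. It leaves the $17$ K\"ahler moduli in $\omega$, as do the simplest $\cN=1$ vacua of \cite{ADFL,DFT}. The unbroken bulk and seven--brane gauge group is $U(1)^{16}$, and (\ref{tadpole}) is satisfied with $n_3=12$.

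\subsection{A vacuum with the largest number of fixed moduli}

Consider the elliptic $K3$ surface with an automorphism $\sigma$ of order $66$ \cite{Kondo}:
\begin{equation}\label{kondo}
\eta^2=\xi^3+z^{12}-z\,,\qquad \sigma:(\xi,\eta,z)\mapsto(\zeta^2\xi,\zeta^3\eta,\zeta^6z)\,,\qquad\zeta=e^{2\pi i/66}.
\end{equation}
The map $\sigma$ preserves the classes of the fibre and of the zero section, so it acts on their complement $\Gv$. It multiplies $dz\wedge d\xi/\eta$ by the primitive root $\zeta^5$. There are exactly $20$ primitive $66$th roots of unity, so each occurs once as an eigenvalue on $\Gv$. Their sum is $\tr\sigma=\mu(66)=-1$.

Write $\Gh=\Gv\oplus U$ and take $f=1+\sigma$, so that $N=2+\sigma+\sigma^{-1}$. Let $P$ be the period plane of (\ref{kondo}) and $\Sigma=P\oplus\R\,\omega$, with $\omega$ a generic positive vector of $U\otimes\R$. Then (\ref{vac}) holds, and $P$ is a full eigenspace of $N$ with non--zero eigenvalue. The vacuum is rigid, has $\cN=1$ supersymmetry, and
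\begin{equation}
Q=20+\tr\sigma=19\,.
\end{equation}
The sublattice $\Gv\cap P^\perp$ is $\sigma$--invariant and has rank less than $20$. It vanishes, because the characteristic polynomial of $\sigma$ is irreducible. Hence the vacuum is regular. Since $f$ has rank $20$, all bulk and seven--brane vectors are massive and exactly one shape modulus of $K3$ remains.

\section{A lower bound on the flux charge}

We now prove that a rigid, regular vacuum has $Q\ge10$.

\subsection{Reduction to a determinant}

Let $r$ be the rank of $f$ and $K\subset\Gv$ its kernel, and set $\Delta=|\det K|$. In this section $T$ denotes the orthogonal complement of $K$. The projection of $\Gv$ on $T\otimes\mathbb Q$ is the dual lattice $T^*$, whose determinant has absolute value $1/\Delta$. It is mapped bijectively by $f$ to the even lattice $f(\Gv)$. If $d$ is the absolute value of the determinant of the latter, the product of the non--zero eigenvalues of $N$ is $\Delta d$.

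Suppose that $Q\le9$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\Delta\,d\le(18/r)^r .
\end{equation}
This excludes $r\ge19$. By (\ref{rigid}) the lattice $K$ is definite. For $r=18$ it is even of rank two, so $\Delta\ge3$, and this case is excluded too.

For $r\le17$ the lattice $K$ has rank at least three, so it lies in $P^\perp$ and has no roots. In this case $r\ge2$ and $f(\Gv)$ has signature $(2,r-2)$. An even unimodular lattice of this signature requires $r\equiv4$ mod $8$, so $d\ge2$ unless $r=4$ or $12$.

For $12\le r\le17$ the rank of $K$ is at most eight. The known Hermite constants \cite{CS}, applied with minimal norm at least $4$, contradict (\ref{amgm}):
\[
\begin{array}{c|cccccc}
r&12&13&14&15&16&17\\\hline
\Delta\ge&256&256&192&128&64&32\\
(18/r)^r<&130&69&34&16&7&3
\end{array}
\]

\subsection{Fluxes of small rank}

For $2\le r\le11$ we bound $\Delta$ by pairing a theta series with an Eisenstein series, a device familiar from the theory of Borcherds products \cite{Bru}. General determinant bounds for rootless lattices have appeared recently \cite{AEKS,Rootless}. We derive directly the estimate we need, using the embedding of $K$ in $\Gv$.

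We use the following result of Bruinier and Kuss \cite{BK}. Let $L$ be an even lattice of signature $(2,b)$, with $b\ge3$, and let $w=1+b/2$. There is a holomorphic Eisenstein series $(E_\gamma)_{\gamma\in L^*/L}$ of weight $w$ for the dual Weil representation of $L$, with
\begin{equation}\label{eis}
E_\gamma=\delta_{\gamma,0}-\sum_{n>0}c(\gamma,n)\,q^n\,,\qquad
c(\gamma,n)=\frac{(2\pi)^w\,n^{w-1}}{\Gamma(w)\sqrt{|\det L|}}\prod_p\mu_p(\gamma,n)\ \ge0 .
\end{equation}
Here $n\in\Z-\gamma^2/2$. The local density $\mu_p(\gamma,n)$ is the limit for $j\to\infty$ of $p^{-j(b+1)}$ times the number of $v\in L/p^jL$ with $\frac12(v+\gamma)^2+n\equiv0$ mod $p^j$.

Take $L=T\oplus E_8(-1)$, so that $w=4+r/2$ and $|\det L|=\Delta$. Since $\Gv$ is unimodular, the positive definite lattice $K(-1)$ has the same discriminant form as $L$. Its theta series $(\theta_\gamma)$ has weight $10-r/2$. Hence $\sum_\gamma\theta_\gamma E_\gamma$ is a modular form of weight $14$ for $SL(2,\Z)$ with constant term $1$, and the only such form is $1-24q-\dots$. As $K$ has no roots, comparing coefficients of $q$ gives
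\begin{equation}\label{24}
24=\sum_{v\in K(-1)^*,\ v^2<2}c\big(v,\,1-\tfrac12v^2\big)\ \ge\ c(0,1)\,.
\end{equation}

The densities can be bounded using the $E_8$ summand alone. The number of non--zero $v\in E_8/pE_8$ with $\frac12v^2\equiv n$ is $p^7(1-p^{-4})$ if $p\nmid n$, and $p^7(1-p^{-4})(1+p^{-3})$ if $p\mid n$. Each lifts to $p^{7(j-1)}$ solutions modulo $p^j$. Summing over the $T$ component, we find
\begin{equation}
\mu_p(0,1)\ge(1-p^{-4})(1+\epsilon_p\,p^{-3})\,,
\end{equation}
where $\epsilon_p$ is the fraction of $v\in T/pT$ with $\frac12v^2\equiv-1$ mod $p$. Eqs.~(\ref{eis}) and (\ref{24}) now give
\begin{equation}\label{det}
\sqrt\Delta\ \ge\ \frac{(2\pi)^w}{24\,\zeta(4)\,\Gamma(w)}\,\Big(1+\frac{\epsilon_2}8\Big).
\end{equation}
Dropping $\epsilon_2$, we obtain
\[
\begin{array}{c|cccccccccc}
r&2&3&4&5&6&7&8&9&10&11\\\hline
\Delta>&246&325&389&425&427&397&344&278&212&152\\
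(18/r)^r\le&81&216&411&605&729&744&657&512&358&226
\end{array}
\]
For $r\ne4$ we have $d\ge2$, and (\ref{amgm}) fails.

For $r=4$ there are two cases. Suppose first that $\frac12v^2$ is odd for some $v\in T$. A non--zero quadratic form over $\mathbb F_2$ takes the value $1$ on at least a quarter of all vectors, so $\epsilon_2\ge\frac14$. Then (\ref{det}) gives $\Delta\ge(2\pi^2\cdot\frac{33}{32})^2>414$, which contradicts (\ref{amgm}).

Otherwise $T$ is obtained from an even lattice by doubling the form. The flux is a vector of norm $2Q$ in $T\otimes\Gh$, where all norms are then divisible by $4$. Hence $Q$ is even and $Q\le8$. This gives $\Delta\le(16/4)^4=256$, whereas $\Delta>389$. The proof of (ii) is complete.

\section{M--theory on $K3\times K3$}

Before the F--theory limit is taken, the flux is a map $f:\Gh\to\Gh$ between the second cohomologies of the two surfaces. Its M2 charge is $Q=\frac12\tr f^\dagger f$, and again $Q\le24$ is required. Such a flux cannot fix the two volumes, but it can fix the $2\times57$ shape moduli. By \cite{BHLV,BBGL2}, it fixes all of them at a smooth point if and only if:
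\begin{enumerate}
\item[(a)] $f^\dagger f$ and $ff^\dagger$ are diagonalizable with non--negative eigenvalues;
\item[(b)] each of their eigenspaces is definite;
\item[(c)] on each surface, no root is orthogonal to the sum $\Sigma$ of the positive definite eigenspaces.
\end{enumerate}
These are the conditions imposed in the searches of \cite{BBGL1,BBGL2}. In our examples $ff^\dagger=f^\dagger f=N$. The two surfaces then have the same shape, and it is enough to check one of them.

\subsection{A supersymmetric vacuum with $Q=21$}

Let $S$ be the double cover of $\mathbb P^2$ given by
\begin{equation}
\eta^2=z_0^5z_1+z_1^5z_2+z_2^5z_0\,.
\end{equation}
The branch curve is smooth. Indeed, at a singular point its three monomials $m_j$ would obey $5m_j+m_{j-1}=0$, so they would all vanish. This leaves only the three coordinate points, where the gradient is non--zero. Thus $S$ is a smooth $K3$ surface and the pull--back $h$ of the class of a line is ample. We give $S$ the Ricci--flat metric with K\"ahler class $h$, so that (c) holds for its three--plane $\Sigma$.

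The covering involution $\iota$ fixes $h$ and acts as $-1$ on the $21$--dimensional space $h^\perp$. There is also an automorphism of order $21$,
\begin{equation}
\gamma:(z_0,z_1,z_2,\eta)\mapsto(z_0,\zeta z_1,\zeta^{-4}z_2,\zeta^{11}\eta)\,,\qquad\zeta=e^{2\pi i/21}.
\end{equation}
The differences $1,4,5$ of the weights of the $z_j$ are prime to $21$. Every non--trivial power of $\gamma$ therefore fixes only the three coordinate points of $\mathbb P^2$. These lie on the branch curve, so there are exactly three fixed points on $S$. By the Lefschetz formula the trace of each such power on $h^\perp$ is zero. Hence $h^\perp$ is the regular representation of $\Z_{21}$, and every $21$st root of unity occurs exactly once.

Take the integral flux
\begin{equation}
f=1-\iota\gamma\,,\qquad Nh=0\,,\qquad N|_{h^\perp}=2+\gamma+\gamma^{-1}.
\end{equation}
On $h^\perp$ the eigenvalues are $2+2\cos(2\pi j/21)>0$, and they coincide only for $\pm j$. The holomorphic two--form and its conjugate are independent eigenvectors of $\gamma$ with conjugate eigenvalues, so they span a full eigenspace of $N$. The kernel of $N$ is the line through $h$. All other eigenspaces lie in $\Sigma^\perp$. This proves (a) and (b), and
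\begin{equation}
Q=\tfrac12\,(2\cdot21)=21\,.
\end{equation}
The four--form flux is of type $(2,2)$ because $f$ preserves the Hodge decomposition. It is primitive because $fh=f^\dagger h=0$. The vacuum is therefore supersymmetric \cite{BB}.

\subsection{A vacuum without isometries with $Q=23$}

One might suspect that a charge below $25$ requires a surface with discrete symmetries. The next example shows that it does not.

Consider a chain of vertices $1,2,\dots,20$, with a vertex $21$ attached to $5$ and a vertex $22$ attached to $18$. Let $A$ be the adjacency matrix of this tree, modified by setting $A_{11}=2$. Give $\Z^{22}$, with basis $v_1,\dots,v_{22}$, the even form
\begin{equation}
B=A-2\cdot\mathbf 1\,.
\end{equation}
This lattice is $\Gh$, as we now check. The vectors $v_1,v_2$ span a copy of $U$, and $v_1$ is null and orthogonal to all $v_j$ with $j\ge3$. The vectors $v_j-(v_j\cdot v_2)\,v_1$, $j\ge3$, form a basis of its complement, with the same Gram matrix as the $v_j$.

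The remaining graph consists of two $E_{10}$ diagrams joined by the edge $11$--$12$, and each spans $U\oplus E_8(-1)$. The null vector $\delta$ of the affine $E_8$ diagram $\{3,\dots,10,21\}$ has product $1$ with $v_{11}$ and is orthogonal to all other remaining vertices. Replacing $v_{12}$ by $v_{12}-\delta$ removes the joining edge. The lattice is therefore $U^3\oplus E_8(-1)^2$.

We take $f=A$. The matrix $A$ is symmetric and commutes with $B$, so $f^\dagger=f$ and $N=A^2$ satisfies (a). The tree has $21$ edges, and hence
\begin{equation}
Q=\tfrac12\tr A^2=21+2=23\,.
\end{equation}
An eigenvector of $A$ with eigenvalue $\lambda$ has norm of the sign of $\lambda-2$. Thus $\Sigma$ is spanned by the three eigenvectors with $\lambda>2$.

In Appendix B we show that the characteristic polynomial $\chi$ of $A$ is irreducible over $\mathbb Q$. It is not an even polynomial, since $\tr A=2$. So $\chi(\lambda)$ and $\chi(-\lambda)$ have no common zero, and the $22$ eigenvalues of $N$ are distinct. This gives (b). Irreducibility also forces the $A$--invariant sublattice $\Gh\cap\Sigma^\perp$ to vanish, which gives (c).

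Finally, let $\varphi$ be an automorphism of $\Gh$ which preserves $\Sigma$. The plane $\Sigma$ corresponds to a triple of zeros of $\chi$. Being rational, $\varphi$ preserves the span of the eigenvectors of every Galois conjugate triple, and so every intersection of these spans.

For a zero $\lambda$, let $I(\lambda)$ be the intersection of the conjugate triples containing it. The Galois group is transitive, so all $I(\lambda)$ have the same size. If $\lambda'\in I(\lambda)$, then $I(\lambda')\subset I(\lambda)$, and the two are equal. These sets therefore partition both the $22$ zeros and each triple, so their size divides $\gcd(22,3)=1$.

It follows that $\varphi$ acts by a sign on every eigenline of $A$. Its fixed space is rational and $A$--invariant, so $\varphi=\pm1$. An isometry of the $K3$ metric acts on $\Sigma$ by a rotation, which excludes $-1$. An isometry acting trivially on cohomology is holomorphic, and hence is the identity \cite{Huy}. Neither surface has a non--trivial isometry.

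\subsection{A vacuum without M2--branes}

The two preceding vacua need three M2--branes and one M2--brane respectively, whose positions are free. These can be avoided as well. On $\Gh=\Gv\oplus U$, with $\sigma$ as in (\ref{kondo}) and the null basis of $U$, take
\begin{equation}
f=(1+\sigma)\oplus\begin{pmatrix}1&1\\4&1\end{pmatrix}.
\end{equation}
The second block is self--adjoint. Its eigenvectors $(1,\pm2)$ have norms $\pm4$, and the corresponding eigenvalues of $N$ are $9$ and $1$. These differ from the irrational eigenvalues on $\Gv$, so (a) and (b) follow from section 3.2. The lattice $\Gh\cap\Sigma^\perp$ is generated by $(1,-2)$ and has no roots. The charge is $Q=19+5=24$, so the flux cancels the tadpole by itself.

\section{Conclusions}

In the $K3\times T^2/\Z_2$ orientifold, tadpole cancellation does not force the fixed seven--branes to carry a non--abelian gauge group, even when supersymmetry is required. The least charge of a rigid, regular vacuum satisfies
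\begin{equation}
10\le Q_{\min}\le12\,,
\end{equation}
for any position of the D3--branes. We have not decided whether $10$ or $11$ occurs.

In M--theory on $K3\times K3$ the least charge which fixes all shape moduli at a smooth point is at most $21$, not $25$. We do not know whether $21$ is optimal.

The vacuum of section 3.1 fixes $38$ complex structure moduli of the F--theory fourfold with $Q/38=6/19$. This is below the value $1/3$ proposed in the refined tadpole conjecture \cite{BBGL1}. That conjecture concerns the limit of many moduli, which a single compactification cannot settle. What our examples rule out is the proposed obstruction on $K3\times K3$.

As in all no--scale vacua of this kind, the volumes, the uneaten axions and the positions of any D3 or M2--branes remain flat directions. We have not required weak string coupling. Lifting the remaining fields requires corrections to the potential (\ref{V}), which we have not considered.

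\appendix

\section*{Appendix A \ \ The embedding of $T$}

We follow the Kneser--Nishiyama method, also used in \cite{BFGLP}, and obtain the complement of $T$ as a sublattice of the Leech lattice.

Label $24$ coordinates by $\infty,0,\dots,22$. The Golay code is spanned by the translates modulo $23$ of the octad $O=\{\infty,0,2,4,5,6,10,11\}$. The Leech lattice \cite{CS} is a sublattice of $\Z^{24}$, with $\frac18$ times the Euclidean product. It is even and unimodular, and has no vectors of norm $2$. It contains all vectors of shape $(\pm4,\pm4,0^{22})$ and $(-3,1^{23})$, and twice the indicator vector of every octad. It is invariant under changing signs on any codeword.

We use the set of coordinates $\Theta=\{\infty,0,3,5\}$ and the codewords
\begin{align*}
O+3&=\{\infty,3,5,7,8,9,13,14\}\,,\qquad O+10=\{\infty,10,12,14,15,16,20,21\}\,,\\
c&=(O+3)\,\triangle\,(O+10)=\{3,5,7,8,9,10,12,13,15,16,20,21\}\,.
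\end{align*}
Let $M_0$ be spanned by the vectors of shape $(\pm4,\pm4,0^{22})$ supported in $\Theta$. It is $D_4$ with its form doubled, and has determinant $64$. With $\varepsilon_c$ the sign change on $c$, let $M$ be spanned by $M_0$ and the four Leech vectors
\[
w_1=2\cdot\mathbf 1_O\,,\qquad w_2=\varepsilon_c(2\cdot\mathbf 1_{O+3})\,,\qquad
w_3=(-3_\infty,1^{23})\,,\qquad w_4=\varepsilon_c\,w_3\,.
\]
Projecting orthogonally to $M_0$ amounts to deleting the coordinates in $\Theta$. The projected vectors have Gram matrix
\begin{equation}\label{gram}
\frac18\begin{pmatrix}20&0&10&6\\0&20&-6&10\\10&-6&20&0\\6&10&0&20\end{pmatrix},
\qquad\mbox{the real form of}\quad
H'=\frac18\begin{pmatrix}20&10-6i\\10+6i&20\end{pmatrix}.
\end{equation}
Since $\det H'=33/8$, the lattice $M$ has rank $8$ and determinant $64\,(33/8)^2=33^2$.

The primes $p=3,11$ are inert in $\Z[i]$. Let $\mathcal A_p$ be the group $\Z[i]/p=\mathbb F_{p^2}$ with the quadratic form $z\bar z/p$ mod $1$. This form has no non--zero isotropic element. Multiplying it by any unit modulo $p$, in particular by $-1$, gives an isomorphic form, because the norm $\mathbb F_{p^2}^*\to\mathbb F_p^*$ is onto.

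Over $\Z_p[i]$, both $H$ and $H'$ have a unit diagonal entry and a determinant divisible by $p$ exactly once. Each is therefore equivalent to $\mathrm{diag}(\mbox{unit},\ p\cdot\mbox{unit})$ and has discriminant form $\mathcal A_p$. The lattice $M_0$ is unimodular at $p$ and splits off there. Hence $T$ and $M$ both have discriminant form $\mathcal A_3\oplus\mathcal A_{11}$.

We now apply the standard gluing results of \cite{Nik}. The form $\mathcal A_3\oplus\mathcal A_{11}$ is anisotropic, so $M$ has no proper even overlattice and is primitive in the Leech lattice. Its complement $M^\perp$ has rank $16$, no vectors of norm $2$, and the opposite discriminant form. Since $\mathcal A_3\oplus\mathcal A_{11}$ is isomorphic to its opposite, $T$ and $M^\perp(-1)$ have opposite discriminant forms. They are therefore mutual orthogonal complements in an even unimodular lattice of signature $(2,18)$, which must be $\Gv$. This is the embedding used in section 3.1.

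\section*{Appendix B \ \ The polynomial $\chi$}

Put $z=\lambda^2$. The adjacency matrices of the diagrams $E_9$ (affine $E_8$), $E_{10}$, $D_8$ and $D_9$ have characteristic polynomials
\begin{align*}
e_9&=\lambda\,(z^4-8z^3+20z^2-17z+4)\,,& e_{10}&=z^5-9z^4+27z^3-31z^2+12z-1\,,\\
d_9&=\lambda\,(z^4-8z^3+20z^2-16z+2)\,,& d_8&=z^4-7z^3+14z^2-7z\,.
\end{align*}
Expanding $\det(\lambda-A)$ along the edges $2$--$3$ and $11$--$12$ gives
\begin{equation}
\chi=(\lambda^2-2\lambda-1)(e_{10}^2-e_9^2)-(\lambda-2)(d_9e_{10}-d_8e_9)=\chi_0(z)-2\lambda\,\chi_1(z)\,,
\end{equation}
where
\begin{align*}
\chi_0={}&z^{11}-21z^{10}+188z^9-937z^8+2850z^7-5459z^6\\
&+6569z^5-4822z^4+2038z^3-450z^2+43z-1\,,\\
\chi_1={}&z^{10}-20z^9+169z^8-786z^7+2198z^6-3794z^5\\
&+3997z^4-2451z^3+791z^2-108z+3\,.
\end{align*}
Modulo $2$ we have $\chi\equiv g^2$, with
\[
g=\lambda^{11}+\lambda^{10}+\lambda^8+\lambda^6+\lambda^5+\lambda+1\,.
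\]
The polynomial $g$ is irreducible over $\mathbb F_2$, because it is not divisible by any of the fourteen irreducible polynomials of degree at most five. Writing polynomials as binary strings, the remainders are
\[
\begin{array}{c|cccccccc}
\mbox{divisor}&10&11&111&1011&1101&10011&11001&11111\\\hline
\mbox{remainder}&1&1&11&110&110&101&1110&1011
\end{array}
\]
\[
\begin{array}{c|cccccc}
\mbox{divisor}&100101&101001&101111&110111&111011&111101\\\hline
\mbox{remainder}&10111&11110&110&10001&10011&11011
\end{array}
\]

We conclude by Sch\"onemann's argument. A non--trivial factorization of $\chi$ into monic integer polynomials would have the form $(g+2g_1)(g+2g_2)$. Then $\frac12(\chi-g^2)$ would be divisible by $g$ modulo $2$. However,
\[
\tfrac12(\chi-g^2)\equiv(\lambda^9+\lambda^7+\lambda^5+\lambda^3+1)\,g+\lambda^8+\lambda^7+\lambda^6+\lambda^3+\lambda^2+\lambda\pmod2\,,
\]
and the remainder is non--zero. Hence $\chi$ is irreducible over $\mathbb Q$.

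\begin{thebibliography}{99}

\bibitem{DRS} K.~Dasgupta, G.~Rajesh and S.~Sethi, {\it M theory, orientifolds and G-flux}, hep-th/9908088.

\bibitem{TT} P.~K.~Tripathy and S.~P.~Trivedi, {\it Compactification with flux on K3 and tori}, hep-th/0301139.

\bibitem{ADFL} L.~Andrianopoli, R.~D'Auria, S.~Ferrara and M.~A.~Lled\'o, {\it 4-D gauged supergravity analysis of Type IIB vacua on $K3\times T^2/\Z_2$}, hep-th/0302174.

\bibitem{ADFT} C.~Angelantonj, R.~D'Auria, S.~Ferrara and M.~Trigiante, {\it $K3\times T^2/\Z_2$ orientifolds with fluxes, open string moduli and critical points}, hep-th/0312019.

\bibitem{DFT} R.~D'Auria, S.~Ferrara and M.~Trigiante, {\it Orientifolds, brane coordinates and special geometry}, hep-th/0407138.

\bibitem{BHLV} A.~P.~Braun, A.~Hebecker, C.~L\"udeling and R.~Valandro, {\it Fixing D7 brane positions by F-theory fluxes}, arXiv:0811.2416.

\bibitem{Val} R.~Valandro, {\it Type IIB flux vacua from M-theory via F-theory}, arXiv:0811.2873.

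\bibitem{AK} P.~S.~Aspinwall and R.~Kallosh, {\it Fixing all moduli for M-theory on $K3\times K3$}, hep-th/0506014.

\bibitem{BKW} A.~P.~Braun, Y.~Kimura and T.~Watari, {\it The Noether--Lefschetz problem and gauge-group-resolved landscapes: F-theory on $K3\times K3$ as a test case}, arXiv:1401.5908.

\bibitem{BFGLP} A.~P.~Braun, B.~Fraiman, M.~Gra\~na, S.~L\"ust and H.~Parra de Freitas, {\it Tadpoles and gauge symmetries}, arXiv:2304.06751.

\bibitem{BBGL1} I.~Bena, J.~Bl{\aa}b\"ack, M.~Gra\~na and S.~L\"ust, {\it The tadpole problem}, arXiv:2010.10519.

\bibitem{BBGL2} I.~Bena, J.~Bl{\aa}b\"ack, M.~Gra\~na and S.~L\"ust, {\it Algorithmically solving the tadpole problem}, arXiv:2103.03250.

\bibitem{KW} K.~Kanno and T.~Watari, {\it Revisiting arithmetic solutions to the $W=0$ condition}, arXiv:1705.05110; {\it $W=0$ complex structure moduli stabilization on CM-type $K3\times K3$ orbifolds}, arXiv:2012.01111.

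\bibitem{Kondo} S.~Kond\=o, {\it Automorphisms of algebraic K3 surfaces which act trivially on Picard groups}, J.\ Math.\ Soc.\ Japan {\bf 44} (1992) 75.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, {\it Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{Bru} J.~H.~Bruinier, {\it Borcherds Products on $O(2,l)$ and Chern Classes of Heegner Divisors}, Lecture Notes in Math.\ 1780, Springer, 2002.

\bibitem{AEKS} A.~Auel, P.~Engel, K.~S.~Kedlaya and S.~Shaikh, {\it Pointless K3 surfaces over finite fields}, arXiv:2611.08356.

\bibitem{Rootless} {\it Determinant lower bounds for even rootless lattices}, arXiv:2612.34060.

\bibitem{BK} J.~H.~Bruinier and M.~Kuss, {\it Eisenstein series attached to lattices and modular forms on orthogonal groups}, Manuscripta Math.\ {\bf 106} (2001) 443.

\bibitem{BB} K.~Becker and M.~Becker, {\it M-theory on eight-manifolds}, hep-th/9605053.

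\bibitem{Huy} D.~Huybrechts, {\it Lectures on K3 Surfaces}, Cambridge University Press, 2016.

\bibitem{Nik} V.~V.~Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math.\ USSR Izv.\ {\bf 14} (1980) 103.

\end{thebibliography}

\end{document}
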